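# A short proof of the existence of pyramid Ricci flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the McLeod–Topping theorem on pyramid Ricci flows, and deduce their theorem that noncollapsed $\mathrm{IC}_1$-limit spaces are manifolds. The proof uses no heat kernel estimates and no previously constructed local flow with a uniform lifespan. Volume is controlled by averaging along geodesics. The lower curvature bound comes from one integration by parts with the exponent $p=1+\sqrt t$. A single extension step then builds the whole pyramid.

## 1. Introduction

Throughout, $n\ge3$. We write $\mathrm K_{\mathrm{IC}_1}$ for the complex sectional curvature restricted to the complex two-planes on which the complex-bilinear extension of the metric is degenerate. The following is the main theorem of [MT2].

**Theorem A.** *Given $n$ and $\alpha_0,v_0>0$, there are increasing sequences $C_k\ge1$, $\alpha_k>0$ and a decreasing sequence $T_k>0$, $k\ge1$, with the following property. Let $(M^n,g_0)$ be complete, with $\mathrm K_{\mathrm{IC}_1}[g_0]\ge-\alpha_0$ and $\operatorname{Vol}B_{g_0}(x_0,1)\ge v_0$ for some $x_0\in M$. Then there is a smooth Ricci flow $g(t)$ with $g(0)=g_0$ on $M$, defined on a subset of spacetime containing every cylinder $B_{g_0}(x_0,k)\times[0,T_k]$. On the $k$-th cylinder it satisfies*
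$$\mathrm K_{\mathrm{IC}_1}[g(t)]\ge-\alpha_k\qquad\text{and, for }t>0,\qquad |\mathrm{Rm}|\le C_k/t,\quad \operatorname{inj}_{g(t)}\ge\sqrt{t/C_k}.$$

This is [MT2, Theorem 1.1], with the injectivity radius bound made explicit. Restricting to the first $l$ cylinders gives the local version [MT2, Theorem 1.2]. We also prove the remaining two theorems of that paper, which combine as follows.

**Theorem B.** *Let $(X,d,x_\infty)$ be a complete pointed Gromov–Hausdorff limit of manifolds $(M_i,g_i,x_i)$ satisfying the hypotheses of Theorem A. (By Gromov's theorem, every such sequence subconverges.) Then $X$ has the structure of a smooth $n$-manifold, compatible with its topology, such that:*

1. *For every smooth complete metric $\hat g$ on $X$, the identity $(X,d)\to(X,d_{\hat g})$ is locally bi-Hölder.*
2. *There is a smooth Ricci flow on $\bigcup_kB_d(x_\infty,k)\times(0,T_k']$ with $\mathrm K_{\mathrm{IC}_1}\ge-\alpha_k'$ and $|\mathrm{Rm}|\le C_k'/t$ on the $k$-th cylinder. These sequences are monotone as in Theorem A and depend only on $n,\alpha_0,v_0$.*
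3. *As $t\downarrow0$, $d_{g(t)}\to d$ locally uniformly.*

### Previous proofs

The case $n=3$ is due to McLeod and Topping [MT1], building on Hochard [Ho1] and Simon–Topping [ST1, ST2]. In general dimension, [MT2] proves a pyramid extension lemma by combining four results.

- **Lai's local existence theorem** [La, Theorem 1.1]. Its proof restarts the flow repeatedly and establishes Gaussian bounds for a generalised heat kernel running across the restarts.
- **Hochard's local propagation of lower curvature bounds** [Ho2, Proposition II.2.6]. This localises work of Bamler, Cabezas-Rivas and Wilking [BCW] by estimating heat kernels and their gradients on nested domains.
- **The Simon–Topping volume estimate** [ST1, Lemma 2.3].
- **A local curvature decay lemma** [La, Lemma 3.4], which extends [ST1, Lemma 2.1].

The simplest later route that I know replaces Hochard's argument by that of Lee and Tam [LT, Theorem 1.2]. They combine Gaussian bounds for a Dirichlet heat kernel with a separate local maximum principle. Flower [Fl] has recently sharpened that maximum principle, which concerns functions that are initially nonpositive. For $n\ge4$, I know of no earlier proof that avoids heat kernel bounds.

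### What is new

The theorems are McLeod and Topping's. The proof here is simpler in three places.

1. **Volume (Lemma 1).** The volume estimate follows by computing one double integral in polar coordinates in two ways.
2. **Lower curvature bound (Lemma 2).** One energy inequality and the ordinary mean value inequality replace all the heat kernel estimates and local maximum principles. The cutoff function is Lipschitz and independent of time.
3. **Construction (Section 6).** Local existence and pyramid extension become the same iteration. It carries only the bound $|\mathrm{Rm}|\le A/t$.

The other ideas are borrowed. The cancellation of scalar curvature against the evolving volume form is from [BCW]. Lemma 3 is Perelman's blow-up argument [Pe, §11], as adapted in [ST1, La]. Restarting by conformal completion is due to Hochard [Ho1], and we iterate it as in [ST2]. Building the pyramid from the outside in is from [MT1]. Time-dependent exponents are classical for heat semigroups [Da]. The averaging in Lemma 1 resembles the segment inequality of [CC]; see also [Sm].

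None of the four results listed above is assumed, nor is any lemma proved in [MT1, MT2, LT]. Our inputs are standard comparison geometry, Shi's derivative estimates, and the facts in the next section.

## 2. Notation and quoted facts

At each point of spacetime, let $\ell\ge0$ be the least number such that $\mathrm K_{\mathrm{IC}_1}\ge-\ell$. It scales like curvature, and
$$\ell\le|\mathrm{Rm}|,\qquad \mathrm{Ric}\ge-(n-1)\ell .$$
The second inequality follows by summing over the planes spanned by $e_1$ and $e_j+ie_k$, for an orthonormal basis and $1<j<k$. Hence, along a Ricci flow,
$$e^{-2(n-1)\alpha t}g(t)\ \text{ is nonincreasing in $t$ wherever }\ell\le\alpha. \tag{1}$$

We write $d_t$, $B_t$, $\operatorname{Vol}_t$ for length distance, balls and volume at time $t$. Only the first two facts below are specific to the curvature condition. The earlier proof also uses both.

**F1. Evolution of $\ell$** [BCW, Proposition 2.2]. Along any Ricci flow,
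$$(\partial_t-\Delta)\ell\le\mathrm{scal}\cdot\ell+c_n\ell^2$$
in the barrier sense. This is a pointwise algebraic computation. Locally, $\ell$ is the maximum of a compact family of smooth functions, so it is Lipschitz and semiconvex. The inequality therefore also holds weakly.

**F2. Ancient flows** [BCW, Lemma 4.2], extending [Pe, 11.4]. A complete nonflat Ricci flow on $(-\infty,0]$ with bounded curvature and $\ell\equiv0$ satisfies $r^{-n}\operatorname{Vol}_0B_0(y,r)\to0$ as $r\to\infty$.

**F3. Distance distortion** (Hamilton and Perelman; see [ST1, Corollary 3.3]). There is $\beta=\beta(n)\ge1$ such that, for a Ricci flow on $U\times[0,T]$ with $|\mathrm{Rm}|\le A/t$,
$$B_t(x,r)\subset B_0(x,r+\beta\sqrt{At})$$
whenever the latter ball is relatively compact in $U$. In particular, $d_t(x,y)\ge d_0(x,y)-\beta\sqrt{At}$ whenever $B_0(x,d_0(x,y))\Subset U$.

**F4. Mean value inequality in bounded geometry** (Moser [Mo]; see [Ch+, Part III, §25.1]). Let $B=B_{t_1}(y,r)$ be relatively compact, with $\operatorname{Vol}_{t_1}B\ge w$ and $|\mathrm{Rm}|\le K$ on $B\times[t_1,t_2]$. If $u\ge0$ is Lipschitz and $(\partial_t-\Delta)u\le Ku$ weakly there, then
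$$u(y,t_2)^2\le C(n,K,r,w,t_2-t_1)\int_{t_1}^{t_2}\!\!\int_Bu^2\,dV_t\,dt .$$

**F5. Shi's existence theorem** [Sh]. A complete metric with $|\mathrm{Rm}|\le K$ is the initial value of a smooth Ricci flow on $[0,c(n)/K]$ with $|\mathrm{Rm}|\le C(n)K$.

**F6. Injectivity radius and compactness** [CGT, Ha]. If a relatively compact ball $B(y,r)$ has $|\mathrm{Rm}|\le Kr^{-2}$ and volume at least $wr^n$, then $\operatorname{inj}(y)\ge c(n,K,w)r$. Next, consider Ricci flows with uniformly bounded curvature on $B_0(y_i,r_i)\times[-r_i,0]$, where the balls are relatively compact and $r_i\to\infty$. If the injectivity radii at $(y_i,0)$ have a positive lower bound, a subsequence converges in the smooth pointed sense to a complete ancient flow.

**F7. Compactness up to time zero.** A sequence of smooth Ricci flows on $U\times[0,T]$ with the same initial metric and with $|\mathrm{Rm}|\le A/t$ subconverges in $C^\infty_{\mathrm{loc}}(U\times[0,T])$. Indeed, Chen's local estimate [Ch, Theorem 3.1 and Corollary 3.2], with F3, bounds the curvature uniformly on compact sets. Shi's estimates with controlled initial data [Ch+, Part II, Theorem 14.16] then bound all derivatives, and Arzelà–Ascoli applies.

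**Definition.** Let $v>0$ and $A\ge1$. A *$(v,A)$-flow* consists of a complete manifold $(M^n,g_0)$ with $\ell\le1$, an open set $U\subset M$, and a smooth Ricci flow on $U\times[0,T]$ starting from $g_0$, such that
$$|\mathrm{Rm}|\le A/t\ \text{ on }U\times(0,T],\qquad \operatorname{Vol}_0B_0(y,r)\ge vr^n\ \text{ for }y\in U,\ 0<r\le1 .$$

Distances at time $0$ are measured in $M$, and later ones in $U$. This class is preserved by *magnification*, meaning the replacement of $g(t)$ by $r^{-2}g(r^2t)$ with $r\le1$.

## 3. Volume

**Lemma 1.** *There are $w=w(n,v)>0$ and $\tau=\tau(n,v,A)\in(0,1)$ such that the following holds for every $(v,A)$-flow. Suppose that $r\le1$, $B_0(x,4r)\subset U$, $0<t\le\tau r^2$, and $\ell\le r^{-2}$ on $B_0(x,4r)\times[0,t]$. Then $B_t(x,2r)\subset B_0(x,3r)$, and*
$$\operatorname{Vol}_tB_t(x,s)\ge ws^n\qquad\text{for all }0<s\le r .$$

It is essential that $w$ does not depend on $A$.

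*Proof.* Magnify so that $r=1$. Put $g'=e^{-2(n-1)t}g(t)$ and $h=g_0-g'$. By (1), $0\le h\le g_0$ on $B_0(x,4)$. We show that $h$ is small on average over $B=B_0(x,1)$. Geodesics, eigenvalues and integrals below refer to $g_0$.

Let $\gamma$ be a unit speed minimising geodesic of length $\sigma\le1$ starting in $B_0(x,2)$. By F3, its $g'$-length is at least
$$e^{-(n-1)t}(\sigma-\beta\sqrt{At})\ge\sigma-\delta,\qquad \delta:=(n-1)t+\beta\sqrt{At}.$$
Since $h(\dot\gamma,\dot\gamma)=1-|\dot\gamma|_{g'}^2\le2(1-|\dot\gamma|_{g'})$, it follows that
$$\int_\gamma h(\dot\gamma,\dot\gamma)\le2\delta. \tag{2}$$

For almost every pair $(y,z)$, there is a unique minimising geodesic from $y$ to $z$. Let $\xi=\xi(y,z)\in T_yM$ be its initial unit vector, and set
$$I=\int_B\int_{B_0(y,1)}h_y(\xi,\xi)\,dz\,dy .$$
Because $\mathrm{Ric}_{g_0}\ge-(n-1)$, the volume density in polar coordinates is at most $(\sinh 1)^{n-1}$ at radii up to $1$, before the cut locus. We use this twice.

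*Fix $z\in B_0(x,2)$ and use polar coordinates about $z$.* Each radial geodesic satisfies (2), so the integral in $y$ is at most $C(n)\delta$. Since $\operatorname{Vol}_0B_0(x,2)\le C(n)$, we get $I\le C(n)\delta$.

*Fix $y\in B$ and use polar coordinates about $y$.* Let $\mu(y)$ be the largest eigenvalue of $h_y$, with unit eigenvector $e$. The points $z\in B_0(y,1)$ with $|\langle\xi,e\rangle|\le\eta$ have total volume at most $C(n)\eta$. Choose $\eta=\eta(n,v)>0$ to make this at most $v/2$. The remaining points have volume at least $v/2$, and at them $h(\xi,\xi)\ge\mu\eta^2$. Hence $I\ge\frac12v\eta^2\int_B\mu$.

Together these give $\int_B\mu\le C(n,v)\delta$. Therefore
$$\operatorname{Vol}_tB\ge\operatorname{Vol}_{g'}B\ge\int_B(1-\mu)^{n/2}\ge v-\frac n2\int_B\mu\ge\frac v2$$
if $\tau$ is small. For small $\tau$, (1) and F3 also give $B\subset B_t(x,2)\subset B_0(x,3)$. Bishop–Gromov for $g(t)$ on $B_t(x,2)$ finishes the proof. ∎

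## 4. The lower curvature bound

The coefficient $\mathrm{scal}$ in F1 may have size $1/t$, which is not integrable. In $\frac d{dt}\int\ell^p\,dV_t$, the evolving volume form reduces it to $(p-1)\,\mathrm{scal}$. Inserting a Lipschitz cutoff costs a term of order $1/(p-1)$. The choice $p-1=\sqrt t$ makes both terms integrable.

**Lemma 2.** *There is $L=L(n,v,A)\ge1$ such that every $(v,A)$-flow with $B_0(x,r)\Subset U$ and $r\le1$ satisfies $\ell(x,t)\le Lr^{-2}$ for all $t\in[0,T]$.*

*Proof.* In this proof, $C$ denotes constants depending only on $n,v,A$.

**Choice of a point.** Magnify so that $r=1$, and put $\rho=1-d_0(x,\cdot)$. Let $N$ be the maximum of $\rho^2\ell$ on $\overline{B_0(x,1)}\times[0,T]$, attained at $(y,t_0)$. It suffices to bound $N$, so assume $N>A$. Then $t_0>0$.

Put $Q=\ell(y,t_0)=N/\rho(y)^2\ge N$. We have $t_0\le A/Q<1$, and $\ell\le4Q$ on $B_0(y,\rho(y)/2)\times[0,t_0]$. Define
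$$u=\frac{\ell+1}{5Q}.$$

Now magnify so that $t_0=1$, leaving the values of $u$ unchanged. The ball just mentioned then contains $W=B_0(y,\frac12\sqrt{N/A})$. On $W\times[0,1]$,
$$\ell\le4A,\qquad 0<u\le1,\qquad u(\cdot,0)\le\frac1N,\qquad u(y,1)\ge\frac15 .$$
Put $b=4A\max(c_n,n^2)$. Then $\mathrm{scal}+b\ge0$ there, and F1 gives
$$(\partial_t-\Delta)u\le(\mathrm{scal}+b)\,u. \tag{3}$$

**The energy inequality.** Let $D\ge1$ be a constant to be chosen in terms of $n,v,A$. The constants $C$ will not depend on $D$. We may assume $D+\beta\sqrt A<\frac12\sqrt{N/A}$, since otherwise $N$ is bounded. Define a cutoff using the distance at the final time:
$$\phi=\bigl(1-d_1(y,\cdot)/D\bigr)_+ .$$

By F3, $\phi$ vanishes outside $B_0(y,D+\beta\sqrt A)\Subset W$. This ball had radius at most $1$ before the last magnification, so Bishop's inequality bounds its initial volume by $CD^n$. By (1), $C^{-1}g(1)\le g(t)\le Cg(0)$ on $W$ for $t\in[0,1]$. Hence
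$$|\nabla\phi|_{g(t)}\le C/D,\qquad \operatorname{Vol}_t\{\phi>0\}\le CD^n. \tag{4}$$

Set $p=1+\sqrt t$, $m=n+1$, and
$$E(t)=\int u^p\phi^m\,dV_t .$$
This function is continuous on $[0,1]$ and locally Lipschitz on $(0,1]$. Differentiating the exponent produces the term $p'u^p\phi^m\log u$, which is nonpositive. Test (3) against $pu^{p-1}\phi^m$ and use $\partial_t\,dV_t=-\mathrm{scal}\,dV_t$. For almost every $t$,
$$
\begin{aligned}
E'\le{}&\int\Bigl[-p(p-1)u^{p-2}\phi^m|\nabla u|^2+pm\,u^{p-1}\phi^{m-1}|\nabla u||\nabla\phi|\Bigr]dV_t\\
&+\int\bigl((p-1)\,\mathrm{scal}+pb\bigr)u^p\phi^m\,dV_t\\
\le{}&\int\Bigl[\frac{pm^2}{4(p-1)}\phi^{m-2}|\nabla\phi|^2+\bigl((p-1)\,\mathrm{scal}+pb\bigr)\phi^m\Bigr]u^p\,dV_t\\
\le{}&\frac C{\sqrt t}\int\bigl(D^{-2}\phi^{m-2}+\phi^m\bigr)u^p\,dV_t .
\end{aligned}
$$
The second inequality completes the square. The third uses (4) and $\mathrm{scal}\le C/t$.

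Considering the cases $\phi\ge1/D$ and $\phi<1/D$ shows that $D^{-2}\phi^{m-2}\le\phi^m+D^{-m}$. With $u\le1$ and (4), this gives $E'\le Ct^{-1/2}(E+1/D)$. Since $E(0)\le CD^n/N$, Gronwall's inequality yields
$$E(t)\le C\Bigl(\frac{D^n}N+\frac1D\Bigr)\qquad\text{for }0\le t\le1. \tag{5}$$

**The pointwise bound.** Apply Lemma 1 at $y$, with radius $r_0=(4A)^{-1/2}$ and time $a=\tau r_0^2$. This is allowed because $4r_0\le2\le D+\beta\sqrt A$. The ball $B=B_a(y,r_0)$ is then relatively compact in $W$, and $\operatorname{Vol}_aB\ge wr_0^n$. On $B\times[a,1]$ we have $|\mathrm{Rm}|\le A/a$, so F4 applies to (3).

By (1), $d_1(y,\cdot)\le C$ on $B$. Thus $\phi\ge\frac12$ on $B$ once $D\ge D_0(n,v,A)$. Also $u^2\le u^p$. Hence F4 and (5) give
$$\frac1{25}\le u(y,1)^2\le C\sup_{[a,1]}E\le C_*\Bigl(\frac{D^n}N+\frac1D\Bigr),$$
where $C_*=C_*(n,v,A)$. Choose $D=\max(1,D_0,50C_*)$. Then $N\le50C_*D^n$. ∎

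## 5. The upper curvature bound improves itself

**Lemma 3.** *There are $K=K(n,v)\ge1$, independent of $A$, and $\Lambda=\Lambda(n,v,A)$ such that the following holds for every $(v,A)$-flow. If $t\in(0,T]$, $\Lambda\sqrt t\le1$ and $B_0(x,\Lambda\sqrt t)\subset U$, then*
$$|\mathrm{Rm}|(x,t)\le K/t,\qquad \operatorname{inj}_{g(t)}(x)\ge\sqrt{t/K}.$$

The statement remains true if $K$ or $\Lambda$ is increased.

*Proof.* Magnify so that $\Lambda\sqrt t=1$. Then $B_0(x,1)\subset U$, and $t=\Lambda^{-2}$ is as small as we wish in terms of $n,v,A$.

Lemma 2 gives $\ell\le16L\le1/t$ on $B_0(x,\frac34)\times[0,t]$. Apply F3, and Lemma 1 with $r=1/(16\sqrt L)$. For $t$ small, all $y\in B_0(x,\frac12)$ and all $s\in(0,t]$, we obtain
$$B_s(y,\sqrt s)\subset B_0\bigl(y,\tfrac1{4A}\bigr),\qquad \operatorname{Vol}_sB_s(y,\sigma)\ge w\sigma^n\ \text{ for }\sigma\le\sqrt s. \tag{6}$$

Put $\rho=1-2d_0(x,\cdot)$. Let $N$ be the maximum of $\rho(y)\,s\,|\mathrm{Rm}|(y,s)$ on $\overline{B_0(x,\frac12)}\times[0,t]$, and let $(y,s)$ attain it. We claim that $N\le N_0(n,w)$, so we may suppose $N\ge1$.

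Then $\rho(y)\ge1/A$, and so $\rho\ge\rho(y)/2$ on $B_0(y,\frac1{4A})$. With $Q=|\mathrm{Rm}|(y,s)\ge N/s$, maximality and (6) give
$$|\mathrm{Rm}|\le4Q\quad\text{on }B_s(y,\sqrt s)\times[s/2,s].$$
Rescale parabolically by $Q$ and move the time $s$ to $0$. In the new flow, $B_0(y,\sqrt N)$ is relatively compact. On $B_0(y,\sqrt N)\times[-N/2,0]$ we have
$$|\mathrm{Rm}|\le4,\quad |\mathrm{Rm}|(y,0)=1,\quad \ell\le1/N,\quad \operatorname{Vol}_0B_0(y,\sigma)\ge w\sigma^n\ \ (\sigma\le\sqrt N).$$

These conditions do not involve $A$. If flows satisfying them existed for arbitrarily large $N$, then F6 would produce a limit contradicting F2. This proves the claim.

Return to the flow before this rescaling. We now have $|\mathrm{Rm}|(\cdot,t)\le2N_0/t$ on $B_0(x,\frac14)\supset B_t(x,\sqrt t)$. The injectivity radius bound follows from (6) and F6. ∎

## 6. Proof of Theorem A

We restart flows by Hochard's conformal completion. Here is the form we need, with its proof.

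**Lemma 4.** *There is $\varepsilon=\varepsilon(n)\in(0,1]$ with the following property. Let $Z$ be a compact subset of a Riemannian manifold $(V,h)$, and let $\rho>0$. Suppose that for every $z\in Z$ we have $B_h(z,\rho)\Subset V$, $|\mathrm{Rm}|\le\rho^{-2}$ on this ball, and $\operatorname{inj}(z)\ge\rho$. Then a neighbourhood of $Z$ carries a smooth Ricci flow on $[0,\varepsilon\rho^2]$, starting from $h$, with $|\mathrm{Rm}|\le(\varepsilon\rho^2)^{-1}$.*

*Proof.* Scale so that $\rho=1$. Choose a maximal $\frac18$-separated set $\{z_j\}\subset Z$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac18]$ and to $0$ on $[\frac14,\infty)$. Put
$$f=\sum_j\chi\bigl(d(z_j,\cdot)\bigr),\qquad \psi=1-\chi(f).$$
Then $\psi$ is smooth, has compact support, and equals $1$ near $Z$. Volume comparison bounds the overlap of the balls $B(z_j,\frac14)$. Hessian comparison then gives $|\nabla\psi|+|\nabla^2\psi|\le C(n)$.

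The metric $\psi^{-2}h$ on $\{\psi>0\}$ is complete, because $-\log\psi$ is proper and has bounded gradient in this metric. By the conformal change formula, its curvature is bounded by
$$C(n)\bigl(\psi^2|\mathrm{Rm}_h|+\psi|\nabla^2\psi|+|\nabla\psi|^2\bigr)\le C(n).$$
Apply F5 to each component. ∎

**Constants.** First assume $\alpha_0\le1$, and write $B(R)=B_0(x_0,R)$. By Bishop–Gromov, there is $v_k=v_k(n,v_0)>0$ such that $\operatorname{Vol}_0B_0(y,r)\ge v_kr^n$ for $y\in B(k+2)$ and $r\le1$.

Choose an increasing sequence $C_k\ge K(n,v_k)$, and put
$$A_k=2C_k/\varepsilon,\qquad q_k=1+\varepsilon/C_k\le2 .$$
Next choose $\Lambda_k\ge\Lambda(n,v_k,A_{k+1})$ with $\Lambda_k>1+\beta\sqrt{A_{k+1}}$. Finally choose $T_k\downarrow0$ with
$$2\Lambda_k\sqrt{T_k}\le1-q_k^{-1/2}. \tag{7}$$
All flows below start from $g_0$.

**The extension step.** *Let $k+1\le R\le k+2$ and $0<S\le T_k$. Take a flow on $B(R)\times[0,S]$ with $|\mathrm{Rm}|\le A_{k+1}/t$. Its restriction to $B(R-2\Lambda_k\sqrt S)$ extends to the time interval $[0,q_kS]$, with $|\mathrm{Rm}|\le A_k/t$ throughout.*

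Indeed, the given flow is a $(v_k,A_{k+1})$-flow. By Lemma 3,
$$|\mathrm{Rm}|\le C_k/t,\qquad \operatorname{inj}_{g(t)}\ge\sqrt{t/C_k}\qquad\text{on }B(R-\Lambda_k\sqrt S)\times(0,S].$$
Let $Z=\overline{B(R-2\Lambda_k\sqrt S)}$ and $\rho=\sqrt{S/C_k}$. By F3, $B_S(z,\rho)\Subset B(R-\Lambda_k\sqrt S)$ for every $z\in Z$.

Lemma 4, applied to $g(S)$, therefore continues the flow near $Z$ until time $S+\varepsilon\rho^2=q_kS$. On the added interval $t\le2S$, so
$$|\mathrm{Rm}|\le C_k/(\varepsilon S)\le A_k/t .$$
The two pieces join smoothly, since the flow equation determines all time derivatives at $S$ from $g(S)$. This proves the step.

**Iteration.** Take a flow on $B(k+2)\times[0,S]$ with $0<S\le T_k$ and $|\mathrm{Rm}|\le A_{k+1}/t$. Since $A_k\le A_{k+1}$, the step can be repeated. Apply it at each of the times $S,q_kS,q_k^2S,\dots$ that is at most $T_k$. By (7), the total loss of radius is at most
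$$2\Lambda_k\sqrt{T_k}\sum_{j\ge0}q_k^{-j/2}\le1 .$$
So the flow extends to $B(k+1)\times[0,T_k]$, with $|\mathrm{Rm}|\le A_k/t$ there. This output is a valid input for the same procedure with $k-1$ in place of $k$.

Now fix $l$. Apply Lemma 4 to $g_0$ and $Z=\overline{B(l+2)}$, with $\rho$ sufficiently small. This gives a flow on $B(l+2)\times[0,S]$ with $|\mathrm{Rm}|\le1/t$, for some uncontrolled $S\in(0,T_l]$. Run the procedure for $k=l,l-1,\dots,1$. We obtain a flow $g_l$ on
$$\bigcup_{k\le l}B(k+1)\times[0,T_k],$$
with $|\mathrm{Rm}|\le A_k/t$ on the $k$-th cylinder.

**Conclusion.** By F7 and a diagonal argument, a subsequence of the $g_l$ converges locally smoothly on every cylinder $B(k+1)\times[0,T_k]$. The limit $g$ is a $(v_k,A_k)$-flow on the $k$-th cylinder.

On $B(k)\times[0,T_k]$, Lemma 2 with $r=1$ gives $\ell\le L(n,v_k,A_k)$. Let $\alpha_k$ be an increasing sequence dominating these constants. Since $\Lambda_k\sqrt{T_k}\le1$, Lemma 3 gives the curvature and injectivity radius bounds there with constant $C_k$. This proves Theorem A when $\alpha_0\le1$.

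If $\alpha_0>1$, apply this case to $\alpha_0g_0$. By Bishop–Gromov, its unit ball about $x_0$ has volume bounded below in terms of $n,\alpha_0,v_0$. Scale back and use the sequences $C_{mk}$, $\alpha_0\alpha_{mk}$ and $T_{mk}/\alpha_0$, where $m=\lceil\sqrt{\alpha_0}\rceil$. ∎

## 7. Proof of Theorem B

As in [ST2, MT1], we pass to the limit using distance estimates. We build the charts directly on $X$. Let $g_i(t)$ be the flows given by Theorem A. For fixed $k$, the constants $c\ge1$ and $\theta>0$ below depend only on $n,\alpha_0,v_0,k$.

**Charts on $M_i$.** Restrict $g_i(t)$ to $B(3k+3)\times[0,T_{3k+3}]$, where $B(R)=B_{g_i}(x_i,R)$. For pairs of points in $B(k+1)$, F3 and (1) give
$$d_0-c\sqrt t\le d_t\le e^{ct}d_0. \tag{8}$$
Integrating the flow equation with $|\mathrm{Rm}|\le C_{3k+3}/t$ gives $d_s\le(t/s)^cd_t$ for $0<s\le t$. Hence $d_0\le c\sqrt s+(t/s)^cd_t$. When $0<d_t\le1$, taking $s=t\,d_t^{1/(2c)}$ and enlarging $c$ yields
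$$d_0\le c\,d_t^{\,\theta}. \tag{9}$$

Using F3, choose a decreasing sequence $T_k'\le T_{3k+3}$ so small that $B_t(q,\sqrt t)\subset B_0(q,1)$ for $q\in B(k+1)$ and $t\le T_k'$. Put $\rho=\frac14\sqrt{T_k'/C_{3k+3}}$, and let $\mathbb B\subset\mathbb R^n$ be the open ball of radius $\rho$ about the origin.

For $p_i\in B(k)$, let $F_i:\mathbb B\to B(k+1)$ be a normal chart of $g_i(T_k')$ centred at $p_i$. Its image is $B_{T_k'}(p_i,\rho)$. By Rauch comparison and the injectivity radius bound, it is $2$-bi-Lipschitz for $d_{T_k'}$. Thus (1), (8) and (9) give, for $a,b\in\mathbb B$,
$$
\begin{gathered}
c^{-1}|a-b|\le d_0\bigl(F_i(a),F_i(b)\bigr)\le c|a-b|^\theta,\\
B_0\bigl(F_i(a),(\rho-|a|)/c\bigr)\subset F_i(\mathbb B).
\end{gathered}\tag{10}
$$

Shi's estimates bound all derivatives of curvature on $B(k+1)$ at positive times. This bounds all derivatives of $F_i^*g_i(T_k')$ in these normal coordinates. Integrating the flow equation then bounds $F_i^*g_i(t)$, its inverse and all its derivatives on compact subsets of $\mathbb B\times(0,T_k']$, uniformly in $i$.

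**Charts on $X$.** For each $k$, choose a finite $\rho/(2c)$-dense subset of $B_d(x_\infty,k)$. For each point $p$ of this set, choose $p_i\to p$ and charts $F_i$ as above. Pass to a diagonal subsequence. By Arzelà–Ascoli, each sequence $F_i$ converges uniformly to a map $F:\mathbb B\to X$, and $F_i^*g_i(t)$ converges locally smoothly to a Ricci flow on $\mathbb B\times(0,T_k']$.

The inequalities in (10) pass to $F$, and so does the inclusion. To see the latter, suppose $q_i\to q$ and $d(q,F(a))<(\rho-|a|)/c$. By (10), the points $F_i^{-1}(q_i)$ exist for large $i$ and stay in a compact subset of $\mathbb B$. They therefore converge to the unique preimage of $q$ under $F$.

Thus each $F$ is a bi-Hölder homeomorphism onto an open subset of $X$, and the charts of level $k$ cover $B_d(x_\infty,k)$. The same observation shows that, for any two charts $F,G$, the maps $G_i^{-1}F_i$ converge locally uniformly to $G^{-1}F$ on its domain.

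For all times common to the two charts, $G_i^{-1}F_i$ is an isometry from $F_i^*g_i(t)$ to $G_i^*g_i(t)$. These metrics converge smoothly, so the transformation law for Christoffel symbols bounds all derivatives of $G_i^{-1}F_i$ locally. Hence $G^{-1}F$ is smooth and is an isometry of the limit flows.

We obtain a smooth atlas on $X$, and a Ricci flow satisfying (2) of Theorem B with $C_k'=C_{3k+3}$ and $\alpha_k'=\alpha_{3k+3}$. Every smooth Riemannian distance is locally bi-Lipschitz to the Euclidean distance in a chart. So (10) also proves the bi-Hölder assertion.

**Convergence of distances.** Let $y,z\in B_d(x_\infty,k/3)$ and $0<t\le T_k'$. The closed ball $P$ of $d$-radius $d(y,z)$ about $y$ lies in $B_d(x_\infty,k)$.

Choose $y_i\to y$ and $z_i\to z$. Minimising $g_i$-geodesics from $y_i$ to $z_i$ subconverge to a curve in $P$ joining $y$ to $z$. By (1), their $g_i(t)$-lengths are at most $e^{ct}d_0(y_i,z_i)$. Lower semicontinuity of length, read in the charts, gives $d_{g(t)}(y,z)\le e^{ct}d(y,z)$.

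Conversely, take any piecewise smooth path from $y$ to $z$ in the time-$t$ slice. Stop it when it first reaches $d$-distance $d(y,z)$ from $y$, so that it lies in $P$. Cut it into finitely many pieces, each contained in a chart of level $k$. Copy the pieces to $M_i$ by the maps $F_iF^{-1}$.

The time-$t$ lengths of the copied pieces converge to those of the originals. The gaps between consecutive pieces tend to zero in $d_0$, and hence in $d_t$ by (8). The triangle inequality and (8) now show that the path has $g(t)$-length at least $d(y,z)-c\sqrt t$. Therefore
$$d-c\sqrt t\le d_{g(t)}\le e^{ct}d\qquad\text{on }B_d(x_\infty,k/3),$$
and $d_{g(t)}\to d$ locally uniformly. ∎
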